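# An effective one-sided Nullstellensatz over division rings, with sharp exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be any division ring and let $I\subseteq D[x_1,\dots,x_n]$ be a left ideal generated in degree at most $d$. Aryapoor proved that the Jacobson radical of $I$ is integral over $I$. We make this theorem effective, with bounds independent of $D$. We also bound by $(2d)^{2^{n-1}}$ both the degrees needed to express $1\in I$ and the length of the radical series of the quotient module. In these two bounds the exponent $2^{n-1}$ is optimal, so Kollár's bound $d^n$ fails over division rings for every $n\ge3$. As an application, we determine the optimal exponent in Grigoriev's weak Bézout inequality for linear partial differential equations.

## 1. Introduction

Throughout, $D$ is a division ring and $R=D[x_1,\dots,x_n]$, with $n\geq 1$ central variables. Modules are left modules. We write $\operatorname{rad}M$ for the intersection of the maximal submodules of $M$, and $\operatorname{rad}^jM$ for its iterates. For a left ideal $I$, let $\sqrt I$ be the intersection of the maximal left ideals containing $I$. Thus $\sqrt I/I=\operatorname{rad}(R/I)$.

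An element $a$ is *integral over $I$ with exponent $N$* if $a^N\in\sum_{j<N}Ia^j$.

### Previous results

Amitsur and Small [AS] proved that simple $R$-modules are finite-dimensional over $D$. Descriptions of $\sqrt I$ were obtained for the quaternions by Alon and Paran [AP] and Aryapoor [A1], and for centrally finite $D$ by Cimprič and Schötz [CS].

For arbitrary $D$, the best result I know is Aryapoor's theorem [A2, Theorem 1.9]:

$$\sqrt I=\{f\in R:\ gf\text{ is integral over }I\text{ for every }g\in R\}.\tag{1}$$

His strong form, stated with G-left ideals, follows from (1) by [A2, Proposition 3.3]. That paper gives no bound on the exponents or on the coefficients of the integral equations.

When $D$ is a field, such bounds are classical. Suppose $I=(f_1,\dots,f_s)$ with $\deg f_i\le d$, where $d\ge3$ and $n\ge2$. Kollár [Ko] proved that $a^{d^n}\in I$ for every $a\in\sqrt I$. He also proved that if $I=R$, then $1=\sum h_if_i$ with $\deg h_if_i\le d^n$.

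### New results

Put

$$B(n,d)=(2d)^{2^{n-1}},\qquad b(n,d)=\lfloor d/2^n\rfloor^{2^{n-1}}.$$

**Theorem A (effective Nullstellensatz).** *Let $D$ be any division ring. Let $I=\sum_{i=1}^sRf_i$, where $\deg f_i\le d$ and $d\ge2$, and put $B=B(n,d)$.*

1. *If $I=R$, then $1=\sum h_if_i$ with $\deg h_i\le B-d$.*
2. *We have $\operatorname{rad}^B(R/I)=0$. Consequently $a^B\in I$ whenever $a\in\sqrt I$ and $Ia\subseteq I$. This applies to all central elements of $\sqrt I$, of any degree.*
3. *Let $a\in\sqrt I$, or more generally let $a$ be integral over $I$. Put $\delta=\max(d,1+\deg a)$ and $N=(2\delta)^{2^n}$. Then*
$$a^N=\sum_{i=1}^s\sum_{j=0}^{N-1}h_{ij}f_ia^j\qquad\text{with }\deg h_{ij}<N.\tag{2}$$
*An element $f$ lies in $\sqrt I$ if and only if every $a\in Rf$ satisfies such an identity.*

Part 3 strengthens (1), and our proof does not use (1).

**Theorem B (sharpness).** *Let $n\ge2$. In every characteristic there is a division ring $D$ with the following properties for all $d\ge2^n$.*

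1. *There are $f_i\in R$ of degree at most $d$ with $\sum Rf_i=R$, such that every identity $1=\sum h_if_i$ has $\max\deg h_i\ge b(n,d)-d$.*
2. *There is a left ideal $I$ generated in degree at most $d$ such that $x_n\in\sqrt I$, but $x_n^N\notin I$ for $N<b(n,d)$. For these $N$, we have $\operatorname{rad}^N(R/I)\ne0$, and $x_n$ is not integral over $I$ with exponent $N$.*

For fixed $n$, the optimal bounds in parts 1 and 2 of Theorem A therefore have order exactly $d^{2^{n-1}}$.

Unlike Kollár's exponent, the exponent in part 3 depends on $\deg a$. This is unavoidable.

**Theorem C.** *Let $D$ be the first Weyl skew field over $\mathbb Q$. There are a left ideal $I\subseteq D[x,y]$ generated by one cubic, an element $f\in\sqrt I$, and polynomials $g_l$ of degree $l-1$ for $l\geq 1$, such that $g_lf$ is not integral over $I$ with any exponent less than $l$.*

I do not determine the exact order in part 3. For $\deg a<d$, the results above place the optimal exponent between $b(n,d)$ and $B(n,d)^2$. Section 6 gives the application to differential equations.

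**Sources of the methods.** Section 2 adapts Dubé's cone decompositions [Du], which Aschenbrenner and Leykin [AL] extended to algebras of solvable type over fields. Our use of cones to bound multiplicities is in the spirit of [STV]. The Rabinowitsch element $1-at$ is also used in [A2]. The idea of repeated squaring in Section 4 comes from Mayr and Meyer's lower bound for commutative ideal membership [MM]. Here noncommuting coefficients allow one squaring per variable while keeping the final quotient finite-dimensional.

## 2. Counting cones

Order the monomials of $R$ by degree and then lexicographically. For a left ideal $I$, let $\Delta(I)\subseteq\mathbb N^n$ consist of the exponents that do not occur as leading exponents of elements of $I$. This is a down-set for the coordinatewise order.

The usual division algorithm works, because the variables are central and nonzero coefficients are invertible. Hence the monomials $x^\alpha$ with $\alpha\in\Delta(I)$ and $|\alpha|\le j$ form a left $D$-basis of $R_{\le j}/(I\cap R_{\le j})$.

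Let $S=D[x_0,\dots,x_n]$. Compare monomials of equal degree in $S$ by setting $x_0=1$. A homogeneous left ideal $J\subseteq S$ then has a down-set $\Delta(J)\subseteq\mathbb N^{n+1}$ indexing a homogeneous basis of $S/J$.

A *cone* is a set $\alpha+\mathbb N^\sigma$, where $\sigma$ is a set of coordinates. Its *dimension* is $|\sigma|$ and its *height* is $|\alpha|$. We write $\epsilon_i$ for the unit vectors.

Call a finite family of cones *$d$-admissible* if its cones of positive dimension can be listed, in order of nonincreasing dimension, so that the $i$-th has height at most $d+i-1$. Combining $d$-admissible families gives a $d$-admissible family, since merging the lists does not decrease any index.

**Lemma 2.1** (after Dubé). *Every down-set $\Delta\subseteq\mathbb N^m$ has a $0$-admissible partition into cones.*

*Proof.* Down-sets satisfy the descending chain condition by Dickson's lemma, so we may assume the result for all smaller down-sets. We may also assume $\Delta\neq\emptyset$. Choose $\sigma$ of maximum size with $\mathbb N^\sigma\subseteq\Delta$. Every cone in $\Delta$ has dimension at most $|\sigma|$.

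If $\Delta=\mathbb N^\sigma$, we are done. Otherwise $\epsilon_i\in\Delta$ for some $i\notin\sigma$. Put

$$\Delta_0=\{\alpha\in\Delta:\alpha_i=0\},\qquad \Delta_1=\{\alpha\in\mathbb N^m:\alpha+\epsilon_i\in\Delta\}.$$

Both are smaller down-sets: $\epsilon_i\notin\Delta_0$, and $\Delta_1=\Delta$ would give $\mathbb N^{\sigma\cup\{i\}}\subseteq\Delta$. Their admissible partitions give a partition of $\Delta=\Delta_0\sqcup(\epsilon_i+\Delta_1)$.

If $\sigma=\emptyset$, there is nothing more to check. Otherwise the list for $\Delta_0$ begins with a cone of dimension $|\sigma|$. Merge the two lists with that cone first. Each cone coming from $\Delta_1$ has its height increased by one and its index increased by at least one. ∎

**Proposition 2.2.** *Let $0\ne J\subseteq S$ be a left ideal generated by forms of degree $d$. Then $\Delta(J)$ has a partition into cones of dimension at most $n$ and height less than $B(n,d)$. For $1\le r\le n$, at most $(2d)^{2^{n-r}}$ of these cones have dimension at least $r$.*

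*Proof.* Let $F_1,\dots,F_s$ be nonzero generators of degree $d$, and put

$$Q_i=\{G\in S:GF_i\in SF_1+\dots+SF_{i-1}\}.$$

Filtering $J/SF_1$ by these generators gives an identity of Hilbert series:

$$\frac{1-T^d}{(1-T)^{n+1}}=H_{S/J}(T)+T^d\sum_{i\ge2}H_{S/Q_i}(T).$$

Apply Lemma 2.1 to $\Delta(J)$ and to each $\Delta(Q_i)$, and translate the cones of the latter by $d\epsilon_0$. We obtain a $d$-admissible family, containing a partition of $\Delta(J)$, such that

$$\frac{1-T^d}{(1-T)^{n+1}}=\sum_C\frac{T^{\operatorname{ht}C}}{(1-T)^{\dim C}}.\tag{3}$$

We prove the bounds for this whole family. The left side has a pole of order $n$ at $T=1$, so no cone has dimension $n+1$.

List the cones of positive dimension, with dimensions $r_i$ and heights $a_i\le d+i-1$. For $1\le r\le n$, put $c_r=d+\#\{i:r_i\ge r\}$. Comparing coefficients of $(1-T)^{-r}$ in (3) gives

$$(-1)^{n-r}\binom d{n+1-r}=\sum_{r_i\ge r}(-1)^{r_i-r}\binom{a_i}{r_i-r}.$$

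In particular $c_n=2d$. For $r<n$, the identity $\sum_{a<c}\binom aj=\binom c{j+1}$ gives

$$c_r\le c_{r+1}+\binom d{n+1-r}+\sum_{\substack{1\le j\le n-r\\ j\text{ odd}}}\binom{c_{r+j}}{j+1}.$$

We show by descending induction that $c_r\le\beta:=(2d)^{2^{n-r}}$. Since $j+1\le2^j$, the induction hypothesis gives $c_{r+j}^{\,j+1}\le\beta$. Likewise $(2d)^{n+1-r}\le\beta$, and $n+1-r\ge2$. Therefore

$$c_{r+1}+\binom{c_{r+1}}2\le\frac34\beta,\qquad \binom d{n+1-r}\le\frac\beta8,\qquad \sum_{3\le j\le n-r}\binom{c_{r+j}}{j+1}\le\sum_{j\ge3}\frac\beta{(j+1)!}<\frac\beta8.$$

Adding these proves the claim.

All cones of positive dimension have height less than $c_1\le B(n,d)$. By (3), the polynomial $\sum_{\dim C=0}T^{\operatorname{ht}C}$ is a linear combination of rational functions of degree less than $c_1$, where degree means numerator degree minus denominator degree. So the zero-dimensional cones also have height less than $c_1$. ∎

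Now let $I\ne0$ be as in Theorem A. Let $J$ be generated by the forms $x_0^df_i(x_1/x_0,\dots,x_n/x_0)$. The elements of $I$ are exactly the dehomogenizations of the forms in $J$.

**Proof of Theorem A(1).** Since $I=R$, there is a least $N\ge1$ with $x_0^N\in J$. The monomial $x_0^j$ is the smallest of degree $j$, so it is a leading monomial of $J$ only if it belongs to $J$. Hence $(N-1)\epsilon_0\in\Delta(J)$ and $N\epsilon_0\notin\Delta(J)$.

The cone $\alpha+\mathbb N^\sigma$ containing $(N-1)\epsilon_0$ therefore has $0\notin\sigma$ and $\alpha=(N-1)\epsilon_0$. Proposition 2.2 gives $N\le B$. Express $x_0^N$ in the generators of $J$ with coefficients of degree $N-d$, and set $x_0=1$. ∎

**Corollary 2.3.** *If $I\ne0$ is generated in degree at most $d$, then $\Delta(I)$ has a partition into cones of dimension less than $n$. For $0\le r<n$, at most $(2d)^{2^{n-r-1}}$ of them have dimension at least $r$. In particular, there are at most $B(n,d)$ cones.*

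*Proof.* We have $\alpha\in\Delta(I)$ if and only if $(j,\alpha)\in\Delta(J)$ for all large $j$. Take the cones of Proposition 2.2 with $0\in\sigma$, and delete the zeroth coordinate. The resulting cones partition $\Delta(I)$, and each dimension drops by one. ∎

## 3. The radical series and integral equations

Let $M=I'/I\ne0$, where $I\subseteq I'$ are left ideals. By Lemma 2.1, the function

$$j\longmapsto\#\{\alpha\in\Delta(I)\setminus\Delta(I'):|\alpha|\le j\}$$

is eventually a polynomial. Write its leading term as $\mu j^r/r!$. We call $r=\dim M$ the *dimension* and the positive integer $\mu=\mu(M)$ the *multiplicity*. These counting functions are additive along chains of left ideals.

If $M_0$ is any finite-dimensional $D$-subspace generating $M$, then $\dim_D R_{\le j}M_0\sim\mu j^r/r!$. Indeed, division by a finite Gröbner basis of $I'$ shows that this filtration and the degree filtration contain each other after a bounded shift.

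Let $Z$ be the center of $D$.

**Lemma 3.1.** *Let $A=D[y_1,\dots,y_r]$ with $r\ge1$, and let $h_0,\dots,h_l\in A$ be nonzero. There is a proper ideal $\mathfrak m\subset Z[y_1,\dots,y_r]$ such that $Ah_i+\mathfrak mA=A$ for all $i$.*

*Proof.* For large $c$, the surjection $A\to D[y]$ given by $y_j\mapsto y^{c^{j-1}}$ keeps all the $h_i$ nonzero. Taking inverse images of ideals reduces us to $r=1$.

Let $X=A/Ah_i$. For distinct monic irreducibles $p_1,\dots,p_m\in Z[y]$, the map $X\to\bigoplus_jX/p_jX$ is onto by the Chinese remainder theorem. Since $\dim_DX<\infty$, only finitely many monic irreducibles $p$ have $pX\ne X$. There are infinitely many monic irreducibles, so some $\mathfrak m=(p)$ works for all $i$. ∎

**Lemma 3.2.** *If $M=I'/I\ne0$, then $\dim(M/\operatorname{rad}M)=\dim M$.*

*Proof.* Put $\overline M=M/\operatorname{rad}M$, which is nonzero. Choose $r$ minimal such that $M$ is finitely generated over some $A=D[y_1,\dots,y_r]$, where $y_1,\dots,y_r\in Z[x_1,\dots,x_n]$ are algebraically independent over $Z$. If $r=0$, both dimensions are zero. Assume $r\ge1$.

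The module $M$ is not $A$-torsion. Otherwise, choose a nonzero annihilating polynomial for each of finitely many generators. For large $c$, Nagata's change of variables $y_j'=y_j-y_r^{c^j}$, for $j<r$, gives all these polynomials a leading $y_r$-coefficient in $D^\times$. Then $M$ is finitely generated over $D[y_1',\dots,y_{r-1}']$, contrary to minimality.

Dimensions of $M$ and $\overline M$ can be computed over $A$. To see this, let $M_0$ be a finite-dimensional subspace generating $M$ over $A$. Choose $c$ with $\deg y_j\le c$ and $x_iM_0\subseteq A_{\le c}M_0$ for all $i,j$. Then

$$A_{\le j}M_0\subseteq R_{\le cj}M_0,\qquad R_{\le j}M_0\subseteq A_{\le cj}M_0.$$

A finitely generated non-torsion $A$-module contains a copy of $A$, so its dimension is $r$. It therefore suffices to show that $\overline M$ is not $A$-torsion.

Suppose it is. Then $\overline M$ is a quotient of $\bigoplus_{i=1}^lA/Ah_i$ for some nonzero $h_i$. Let $Q$ be the quotient division ring of the left and right noetherian domain $A$. Since $Q\otimes_AM\ne0$, there is a nonzero $A$-linear map $M\to Q$. Clearing denominators on the right gives a nonzero $A$-linear map $\varphi:M\to A$.

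Choose $0\ne h_0\in\varphi(M)$ and take $\mathfrak m$ from Lemma 3.1. Then $\varphi$ induces a surjection $M/\mathfrak mM\to A/\mathfrak mA\ne0$. As $\mathfrak m$ is central in $R$, the submodule $\mathfrak mM$ is a proper $R$-submodule, and so lies in a maximal one. But $\mathfrak m\overline M=\overline M$ gives $M=\mathfrak mM+\operatorname{rad}M$, a contradiction. ∎

**Proof of Theorem A(2).** If $I=0$, the assertion follows from $\operatorname{rad}R=0$. This holds because $1+x_1f$ is not a unit for $f\ne0$.

Assume $I\ne0$, and let $\nu_r$ be the number of $r$-dimensional cones in Corollary 2.3. Write $M_j=\operatorname{rad}^j(R/I)=I_j/I$. Suppose $M_j\ne0$ has dimension $r$.

If $\Delta(I)\setminus\Delta(I_j)$ meets a cone $\alpha+\mathbb N^\sigma$ of the partition at $\gamma$, it contains $\gamma+\mathbb N^\sigma$. It therefore meets only cones of dimension at most $r$. Hence

$$1\le\mu(M_j)\le\nu_r.$$

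By Lemma 3.2 and additivity, $M_{j+1}$ is zero, has smaller dimension, or has the same dimension and smaller multiplicity. Thus at most $\nu_r$ of the nonzero $M_j$ have dimension $r$. Since $\sum_r\nu_r\le B$, we get $M_B=0$.

Now let $a\in\sqrt I$ satisfy $Ia\subseteq I$. Right multiplication by $a$ is a homomorphism $M_0\to M_1$. Homomorphisms carry radicals into radicals, so by induction it maps $M_j$ into $M_{j+1}$. Hence $a^B\in I$. ∎

**Proof of Theorem A(3).** First let $a\in\sqrt I$, and put $I'=\sum_{j\ge0}Ia^j$. Since $R$ is noetherian, finitely many summands suffice. We have $I'a\subseteq I'$ and $a\in\sqrt{I'}$. By part 2, applied to $I'$, all large powers of $a$ lie in $I'$. So $a$ is integral over $I$.

Next let $a$ be any integral element, say $a^l=\sum_{j<l}r_ja^j$ with $r_j\in I$. Adjoin a central variable $t$. Modulo the left ideal $R[t](1-at)$,

$$1\equiv(at)^l=\sum_{j<l}r_jt^{l-j}(at)^j\equiv\sum_{j<l}r_jt^{l-j}.$$

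Thus $f_1,\dots,f_s,1-at$ generate $R[t]$ as a left ideal. Since $N=B(n+1,\delta)$, part 1 gives

$$1=\sum_iH_if_i+H(1-at),\qquad \deg H_i,\ \deg H\le N-\delta\le N-2.$$

On polynomials of $t$-degree less than $N$, apply the left $R$-linear map $rt^j\mapsto ra^{N-1-j}$. It kills $H(1-at)$. Writing $H_i=\sum_jH_{ij}t^j$, we obtain

$$a^{N-1}=\sum_{i,j}H_{ij}f_ia^{N-1-j}.$$

Multiplying on the left by $a$ gives (2), because $\deg(aH_{ij})\le(\delta-1)+(N-\delta)<N$.

Finally, suppose $f\notin\sqrt I$. There are a simple module $V$ and $v\in V$ with $Iv=0$ and $fv\ne0$. Choose $g$ with $gfv=v$, and put $a=gf$. Then $a^jv=v\neq 0$ and $Ia^jv=0$ for all $j$. So $a$ is not integral over $I$. ∎

## 4. The lower bound

Fix a field $k$ and $q\in k^\times$ such that $[j]=1+q+\dots+q^{j-1}\ne0$ for all $j\ge1$. In characteristic zero take $q=1$. In positive characteristic take $q$ transcendental over the prime field.

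A *$q$-pair* on a $k$-vector space is a pair of linear operators $(\xi,z)$ with $z\xi=q\xi z+1$.

**Lemma 4.1 (Taylor expansion).** *For a $q$-pair and integers $e,s\ge1$, the maps*

$$(\ker z)^e\to\ker z^e,\quad(c_j)\mapsto\sum_{j<e}\xi^jc_j,\qquad\qquad(\ker z^e)^s\to\ker z^{es},\quad(v_l)\mapsto\sum_{l<s}\xi^{el}v_l$$

*are bijections. The components of the inverse of the second map have the form $\pi_l=\sum_{j<es}a_{lj}(\xi)z^j$, with polynomials $a_{lj}$ independent of the vector space.*

*Proof.* For $c\in\ker z$ we have $z\xi^jc=[j]\xi^{j-1}c$. Hence $z^j\xi^jc=[j]!\,c$, where $[j]!=[1]\cdots[j]$, and $z^j\xi^ic=0$ for $i<j$.

Given $v\in\ker z^e$, its top coefficient must be $c_{e-1}=z^{e-1}v/[e-1]!$. With this choice, $v-\xi^{e-1}c_{e-1}\in\ker z^{e-1}$. Induction gives the first bijection. Grouping terms into blocks of length $e$ gives the second.

Given polynomials $P_0,\dots,P_{es-1}\in k[\xi]$, we can choose $a_j\in k[\xi]$ so that $\sum_{j<es}a_jz^j$ sends $\xi^ic$ to $P_ic$ for all $i<es$ and $c\in\ker z$. Indeed, the equations for the $a_j$ are triangular with diagonal entries $[i]!$. To obtain $\pi_l$, take $P_i=\xi^{i-el}$ for $el\le i<e(l+1)$ and $P_i=0$ otherwise. ∎

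The next lemma replaces one equation of order $e(e+1)$ by two equations of order $e$.

**Lemma 4.2.** *Let $(\xi,z)$ be a $q$-pair on $V$, and let $u,u'\in\ker z$.*

*(a) Let $t$ commute with $\xi$ and $z$. Then $t^{e(e+1)}u=u'$ if and only if some $w\in V$ satisfies*

$$z^ew=0,\qquad t^e(u+\xi w)=w+\xi^eu'.$$

*(b) Let $(\eta,\zeta)$ be a $q$-pair whose members commute with $\xi$ and $z$. Then $\zeta^{e(e+1)}u=0$ if and only if some $w\in V$ satisfies*

$$z^ew=0,\qquad \zeta^e\bigl(u+(\xi-\eta^e)w\bigr)=0.$$

*In each case $w$ is unique.*

*Proof.* The condition $z^ew=0$ means that $w=\sum_{l=1}^e\xi^{l-1}u_l$, with unique $u_l\in\ker z$. Put $u_0=u$.

(a) Put $u_{e+1}=u'$. Comparing coefficients of powers of $\xi$, the second equation says $u_{l+1}=t^eu_l$ for $0\le l\le e$. The claim follows.

(b) Put $u_{e+1}=0$ and $c_l=u_l-\eta^eu_{l+1}$. Then

$$u+(\xi-\eta^e)w=\sum_{l=0}^e\xi^lc_l.$$

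So the second equation says $\zeta^ec_l=0$ for all $l$. The change from $(u_0,\dots,u_e)$ to $(c_0,\dots,c_e)$ is invertible, and $u_0=\sum_l\eta^{el}c_l$. Thus the solutions $w$ correspond bijectively to the expressions

$$u=\sum_{l=0}^e\eta^{el}c_l,\qquad c_l\in\ker z\cap\ker\zeta^e.$$

Apply Lemma 4.1 to $(\eta,\zeta)$ on $\ker z$. ∎

Put $m=n-1\ge1$. Let $W$ be the $k$-algebra generated by $\xi_i,z_i$ for $1\le i\le m$, with $z_i\xi_i=q\xi_iz_i+1$ and with generators of different indices commuting. It is an iterated Ore extension of $k$ using automorphisms, hence a noetherian domain. Let $\mathcal A=W[t]$ with $t$ central. *Order* means degree in $z_1,\dots,z_m,t$, so the $\xi_i$ have order zero.

**Proposition 4.3.** *For each $e\ge1$ there are an integer $E\ge e^{2^{n-1}}$, a left ideal $L\subseteq\mathcal A$ generated in order at most $2^ne$, elements $p,p'\in\mathcal A$ of order at most $2^ne$, and an isomorphism*

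$$\mathcal A/L\ \cong\ \mathcal A\Big/\sum_{i=1}^m\mathcal Az_i\qquad\text{with}\quad p\mapsto1,\quad p'\mapsto t^E.$$

*Proof.* Put $e_0=e$, $e_{j+1}=e_j(e_j+1)$ and $E=e_m$. Then $E\ge e^{2^m}$.

For an $\mathcal A$-module $V$, let $V_j=\bigcap_{i\le j}\ker z_i$, so $V_0=V$. The space $V_j$ is stable under $t$ and under $\xi_i,z_i$ for $i>j$.

A *system of level $j$* has finitely many unknowns, ranging over $V_j$, and finitely many equations of two kinds:

- *Short equations* $z_iv=0$, where $i>j$ and $v$ is an unknown.
- *Long equations* $z_i^{e_j}\ell=0$ with $i>j$, or $t^{e_j}\ell=\ell'$. Here $\ell,\ell'$ are linear forms in the unknowns with coefficients in $k[\xi_{j+1},\dots,\xi_m]$.

The values of such linear forms lie in $V_j$.

*Step 1: lowering the level.* Start at level $m$, with unknowns $u,u'$ and the single long equation $t^Eu=u'$. Pass from level $j$ to level $j-1$ as follows.

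Let all unknowns range over $V_{j-1}$. Keep the short equations, and add $z_jv=0$ for each old unknown $v$. Replace each long equation by the two equations of Lemma 4.2, introducing a new unknown $w$ for each. The lemma is applied on $V_{j-1}$, with parameter $e_{j-1}$ and $(\xi,z)=(\xi_j,z_j)$. In case (b) we take $(\eta,\zeta)=(\xi_i,z_i)$.

The new equations are long equations of level $j-1$. By Lemma 4.2, forgetting the new unknowns is a bijection between the solution sets. The construction does not depend on $V$.

The number of long equations doubles at each step. At level $0$ we therefore have

$$s=2+(1+2+\dots+2^{m-1})=2^m+1$$

unknowns $v_0=u,\ v_1=u',\ v_2,\dots,v_{s-1}$, and all equations have order at most $e$. Projection to $v_0$ is a bijection from the solutions onto $V_m$, and every solution has $v_1=t^Ev_0$.

*Step 2: reducing to one unknown.* The last step above imposes $z_1v_l=0$ or $z_1^ev_l=0$ on each unknown. By Lemma 4.1 for $(\xi_1,z_1)$, a tuple in $(\ker z_1^e)^s$ is equivalent to one element

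$$v=\sum_l\xi_1^{el}v_l\in\ker z_1^{es},\qquad v_l=\pi_lv.$$

Let $L$ be generated by $z_1^{es}$ and by the elements $\sum_la_l\pi_l$, one for each equation $\sum_la_lv_l=0$ of level $0$. Put $p=\pi_0$ and $p'=\pi_1$. All these elements have order at most

$$e(s+1)=(2^{n-1}+2)e\le2^ne.$$

For every $V$, the map $v\mapsto pv$ is a bijection $\{v\in V:Lv=0\}\to V_m$, and $p'v=t^Epv$ on its domain.

Take $V=\mathcal A/L$ and $v=1+L$. We get a homomorphism $\mathcal A/\sum\mathcal Az_i\to\mathcal A/L$ with $1\mapsto p$ and $t^E\mapsto p'$. It induces a bijection on $\operatorname{Hom}_{\mathcal A}(-,V)$ for every $V$, so it is an isomorphism by Yoneda's lemma. ∎

**Proof of Theorem B.** Let $D$ be the quotient division ring of $W$, and write $y_i$ for the image of $z_i$ in $D$. The nonzero element $\tau_i=1+(q-1)\xi_iy_i$ satisfies $\tau_i\xi_i=q\xi_i\tau_i$. Hence

$$\xi_i\mapsto\xi_i,\qquad z_i\mapsto y_i+\tau_ix_i,\qquad t\mapsto x_n$$

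defines a homomorphism $\mathcal A\to R$. It sends elements of order at most $d$ to polynomials of degree at most $d$.

Take $e=\lfloor d/2^n\rfloor$ in Proposition 4.3, so that $E\ge b(n,d)$. Use the same letters for the images of $L,p,p'$ in $R$. Applying $R\otimes_{\mathcal A}-$ gives

$$R/RL\cong R\Big/\sum_{i<n}R(x_i-\lambda_i),\qquad\lambda_i=-\tau_i^{-1}y_i.$$

The $\lambda_i$ commute with each other. So this module is $D[x_n]$, with $x_i$ acting by right multiplication by $\lambda_i$ for $i<n$. Under this identification $p\mapsto1$ and $p'\mapsto x_n^E$. An element of $R$ of degree $j$ raises degrees in $D[x_n]$ by at most $j$.

(1) The generators of $L$, together with $p$, generate $R$. Suppose $1\equiv hp\pmod{RL}$. Then $p'\equiv p'hp$, so $x_n^E=(p'h)\cdot1$ in $D[x_n]$. Hence $\deg h\ge E-d$.

(2) Put $I=RL+Rp'$. Then $R/I\cong D[x_n]/(x_n^E)$. Since $x_n$ is central, $x_n^N\in I$ if and only if $x_n^N$ annihilates this module, that is, if and only if $N\ge E$. A nilpotent central operator is zero on every simple quotient, so $x_n\in\sqrt I$.

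As $\sum_jIx_n^j=I$, the least exponent of $x_n$ over $I$ is $E$. Finally, $x_n^N(R/I)\subseteq\operatorname{rad}^N(R/I)$, as in the proof of Theorem A(2). ∎

## 5. Proof of Theorem C

The example is based on Euler's divergent series $\sum j!\,X^j$.

Let $\Lambda$ be the $\mathbb Q$-algebra generated by $\xi,\theta$ with $\theta\xi=\xi(\theta+1)$. Its quotient division ring $D$ is the first Weyl skew field, with $\theta=\xi\,d/d\xi$. In $R=D[x,y]$ put

$$z=\theta-y,\qquad h=1-x\xi(z+1),\qquad I=Rzh,\qquad f=xh,\qquad g_l=\sum_{j<l}j!\,\xi^jx^j.$$

**The exponents are unbounded.** Let $u$ be the class of $1$ in $R/(Rz+Rx^l)\cong D[x]/(x^l)$, and put $v=g_lu$. Since $z\xi^ju=j\xi^ju$, a telescoping sum gives $hv=u$.

Thus $Iv=0$, and $a=g_lf$ satisfies $av=xv$. It follows that $a^jv=x^jv$ and $Ia^jv=0$ for all $j$. If $a$ is integral over $I$ with exponent $N$, then $x^Nv=0$. Applying $h$ gives $x^Nu=0$, so $N\ge l$.

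**The element $f$ lies in $\sqrt I$.** Suppose not. Then there are a simple module $V$ and $v\in V$ such that $u=hv$ satisfies $zu=0$ and $xu\ne0$.

Let $F$ be the subfield of the division ring $\operatorname{End}_R(V)$ generated by $x$ and $y$. Then $x\ne0$ in $F$. Since $\theta u=yu$ and nonzero polynomials in $\theta$ are invertible in $D$, the element $y\in F$ is transcendental over $\mathbb Q$. Regard $F$ as an extension of $C=\mathbb Q(\theta)$ through $\theta\mapsto y$.

The ring $D$ embeds in the skew Laurent series division ring whose elements are $\sum_{j\ge j_0}\xi^jc_j$ with $c_j\in C$. There

$$\Bigl[\theta,\sum\xi^jc_j\Bigr]=\sum j\,\xi^jc_j,$$

so the centralizer of $\theta$ in $D$ is $C$.

We claim that the map

$$D\otimes_CF\to V,\qquad b\otimes\phi\mapsto b\phi u$$

is bijective. It is onto because $V=Ru$. If it is not injective, take a shortest relation $\sum b_i\phi_iu=0$ with the $\phi_i$ linearly independent over $C$ and $b_1=1$. Applying $z$ gives the shorter relation $\sum[\theta,b_i]\phi_iu=0$. Hence all $b_i$ lie in $C$. Then $\sum b_i\phi_i$ is a nonzero element of $F$ killing $u$, which is impossible.

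Expanding elements of $D$ now embeds $V$ in the space of Laurent series $F((\xi))$. Injectivity is seen by choosing a $C$-basis of $F$. In this model $u=1$, the element $\xi$ acts by shifting, $F$ acts on coefficients, and $\theta$ multiplies the $j$-th coefficient by $y+j$.

Write $v=\sum\xi^jv_j$. The equation $hv=u$ says that $v_0=1$ and $v_j=jxv_{j-1}$ for $j\ne0$. Therefore

$$v=\sum_{j\ge0}j!\,\xi^jx^j.$$

Since $v\in D\otimes_CF$, we can clear denominators on the left. So there is

$$P=\sum_{i=0}^rP_i(\theta)\xi^i\in\Lambda,\qquad P_r\ne0,$$

such that $Pv$ has only finitely many nonzero coefficients. For large $j$, divide its $j$-th coefficient by $(j-r)!\,x^{j-r}$. This gives

$$\sum_{i=0}^rP_i(y+j)\,x^{r-i}\prod_{\nu=i}^{r-1}(j-\nu)=0.$$

The left side is a polynomial in $j$ over a field of characteristic zero, so it vanishes identically. Setting $j=r-1$ gives $P_r(y+r-1)=0$. This contradicts the transcendence of $y$. ∎

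## 6. The Bézout inequality for linear differential equations

Let $K$ be a field with $n$ commuting derivations, and let $\mathcal D=K[\partial_1,\dots,\partial_n]$ be its ring of linear differential operators. Let $I\subsetneq\mathcal D$ be a left ideal generated in order at most $d$, where $d\geq 2$. Suppose the Hilbert–Kolchin polynomial of $\mathcal D/I$ has leading term $\mu\,j^{n-c}/(n-c)!$, with $c\ge1$. When $c=n$, this means $\mu=\dim_K\mathcal D/I$.

For rational function coefficients, Grigoriev [Gr] proved $\mu\le(4n^2d)^{2c\cdot4^{c-1}}$. Kondratieva [K1, K2] obtained quadratic bounds in codimension two and an example with quartic growth in codimension three. Our results give the optimal exponent of $d$ in every codimension $c\geq 2$.

**Corollary D.** *We always have $\mu\le(2d)^{2^{c-1}}$. If $K=\mathbb Q(\xi_1,\dots,\xi_n)$ with its partial derivatives, $2\le c\le n$ and $d\ge2^c$, there are examples with $\mu\ge\lfloor d/2^c\rfloor^{2^{c-1}}$.*

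*Proof.* Let $D$ be the quotient division ring of $\mathcal D$. Define $\iota:\mathcal D\to R$ to be the identity on $K$, with $\iota(\partial_i)=\partial_i+x_i$. The products $(\partial+x)^\alpha$ with $|\alpha|\le j$ form a left $D$-basis of $R_{\le j}$.

Thus $b\otimes P\mapsto b\,\iota(P)$ is an isomorphism $D\otimes_K\mathcal D\to R$ of filtered $D$-spaces. It takes $D\otimes_KI$ onto $R\iota(I)$. So $\mathcal D/I$ and $R/R\iota(I)$ have the same Hilbert function. The number $\mu$ then counts the cones of dimension $n-c$ in Corollary 2.3, which gives the upper bound.

For the lower bound, apply Proposition 4.3 with $c$ in place of $n$, and with $k=\mathbb Q$, $q=1$ and $e=\lfloor d/2^c\rfloor$. Map $\xi_i\mapsto\xi_i$, $z_i\mapsto\partial_i$ and $t\mapsto\partial_c$. The left ideal $I=\mathcal DL+\mathcal Dp'$ is generated in order at most $d$, and

$$\mathcal D/I\cong\mathcal D\big/\bigl(\mathcal D\partial_1+\dots+\mathcal D\partial_{c-1}+\mathcal D\partial_c^E\bigr).$$

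The leading term of the Hilbert–Kolchin polynomial does not depend on the choice of generator. Hence $\mu=E\ge e^{2^{c-1}}$. ∎
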